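\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zp}{\mathbb{Z}_+^k}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A direct construction of regular dilations\\ for product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Solel's theorem that a completely contractive
representation of a product system over $\Zp$ has a regular isometric
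dilation exactly when it satisfies a positivity condition of Brehmer
type. The dilation is written down on a subspace of the Fock space, as
a creation operator plus one boundary term. A two-term identity shows
that it is isometric, and regularity and minimality are read off from
the grading. The same formula gives a short proof that the minimal
regular dilation of a doubly commuting representation doubly commutes.

\textbf{Key words and phrases.} Product systems, regular dilations,
Brehmer positivity, Sch\"affer matrix, doubly commuting representations.
\end{abstract}

\section{Introduction}\label{intro}

A product system over $\Zp$ consists of $C^*$-correspondences $X(\bn)$,
$\bn\in\Zp$, over one $C^*$-algebra $A$, with an associative
multiplication that identifies $X(\bn)\otimes X(\bm)$ with
$X(\bn+\bm)$ (\cite{F}). In the simplest example every $X(\bn)$ is
$\mathbb{C}$. A completely contractive (c.c.) representation is then a
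commuting $k$-tuple $(T_1,\ldots,T_k)$ of contractions on a Hilbert
space $H$, and an isometric representation is a commuting $k$-tuple of
isometries.

Every c.c.\ representation has an isometric dilation when $k=1$ (Muhly
and Solel \cite{MS}) and when $k=2$ (Solel \cite{S1}, extending Ando
\cite{A}). For $k\geq3$ this already fails for commuting contractions
(\cite{Pa}). The situation is better if one asks for a \emph{regular}
dilation, that is, one with
$P_HV^{\bn*}V^{\bm}|H=T^{\bn*}T^{\bm}$ whenever $\bn$ and $\bm$ have
disjoint supports. By Brehmer's theorem (\cite{B}, \cite{H},
\cite[Theorem I.9.1]{SzF}), such a dilation exists if and only if
\begin{equation}\label{classical}
\sum_{u\subseteq v}(-1)^{|u|}T_u^*T_u\geq0
\qquad\text{for all } v\subseteq\{1,\ldots,k\},
\end{equation}
where $T_u=\prod_{i\in u}T_i$. Solel \cite[Theorem 3.5]{S2} extended
this to arbitrary product systems over $\Zp$. Our purpose is to give a
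simpler proof of his theorem.

Solel's argument starts from the infinite operator matrix that ought to
be the Gram matrix of the dilation. He factors it into triangular and
diagonal matrices by inclusion--exclusion over the lattice, and inverts
the triangular factor. The dilation space is then a quotient and
completion, on which the properties of the dilation are checked by
computing with the Gram matrix. A second proof of sufficiency, valid
for more general semigroups, is due to Shalit \cite{Sh}. He encodes the
representation by commuting contractions on the Fock space, applies
Brehmer's theorem to them, and rebuilds a representation of the product
system inside their dilation. The dilations of \cite{Sk} and
\cite{BBS} are constructed under different hypotheses.

Our construction (Theorem~\ref{main}) uses no positive definite kernel,
no matrix factorization or inversion, and no earlier dilation theorem.
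The dilation is given by formulas (\ref{W}) and (\ref{V}). The one
computation that it needs is Lemma~\ref{key}, which consists of sorting
the subsets $u$ in the Brehmer sum according to whether they contain a
given index. Regularity needs no computation: the dilation moves $H$
into degrees $\leq\bn$ under $X(\bn)$ and into degrees $\leq\bm$ under
$X(\bm)$, and for disjoint supports the only common degree is $\bz$.
In Theorem~\ref{dc} we use the formula to recover the other main result
of \cite{S2}, on doubly commuting representations. The proofs in
\cite[Theorem 3.10]{S2}, \cite[Section 4]{Sh} and \cite[Section 2]{Sk}
rest on long computations of inner products; here it comes down to the
fact that two $C^*$-algebras commute.

Several ingredients are borrowed. The contractions $R_i$ below are
Shalit's, and $\Delta$ is the diagonal factor of \cite[Lemma 3.3]{S2}.
The construction is modelled on Sch\"affer's matrix \cite{Sc} and on
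its version for one correspondence in \cite{MS}. For commuting
contractions the two-term identity is standard (see, for instance,
\cite[Section 3]{DR}), and so is the description of regular dilations
by defect spaces (see Ga\c{s}par and Suciu \cite{GS} and Timotin
\cite{Ti}); we claim no novelty for the form of the dilation in that
case. The proof of necessity evaluates directly the one diagonal entry
of Solel's matrix identity that is needed, and the proof of uniqueness
is his.

Section~\ref{prel} fixes the notation. The proofs are in
Section~\ref{rd}, and Section~\ref{ex} writes out two special cases.

\section{Preliminaries}\label{prel}

Our reference for Hilbert modules is \cite{L}. All inner products are
linear in the second variable. A \emph{$C^*$-correspondence} over $A$
is a right Hilbert $A$-module $E$ on which $A$ also acts from the left,
through a $*$-homomorphism into the adjointable operators. Tensor
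products are balanced over $A$. In particular, a representation
$\sigma$ of $A$ on $H$ gives a Hilbert space $E\otimes H$, with
\[
\ip{\xi\otimes h}{\eta\otimes g}=\ip{h}{\sigma(\ip{\xi}{\eta})g},
\]
on which $A$ is represented by $a(\xi\otimes h)=a\xi\otimes h$.

If $S$ intertwines two representations of $A$, then $I_E\otimes S$ is
well defined and has norm at most $\|S\|$. The assignment
$S\mapsto I_E\otimes S$ respects sums, products and adjoints, and hence
also positivity and square roots. If $H$ reduces a representation of
$A$ on $K$, then
$E\otimes K=(E\otimes H)\oplus(E\otimes(K\ominus H))$.

\begin{definition}
A \emph{c.c.\ representation} $(\sigma,T)$ of $E$ on $H$ consists of a
representation $\sigma$ of $A$ and a completely contractive linear map
$T:E\to B(H)$ with $T(a\xi b)=\sigma(a)T(\xi)\sigma(b)$. It is
\emph{isometric} if $T(\xi)^*T(\eta)=\sigma(\ip{\xi}{\eta})$ for all
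$\xi,\eta\in E$.
\end{definition}

We use the standard reformulation from \cite[Lemmas 3.4--3.6]{MS}: a
linear bimodule map $T$ is completely contractive if and only if
$\tilde T(\xi\otimes h)=T(\xi)h$ defines a contraction
$\tilde T:E\otimes H\to H$. This contraction intertwines the actions of
$A$. The identity $T(\xi)^*T(\eta)=\sigma(\ip{\xi}{\eta})$ says that
$\tilde T$ is an isometry, so it implies complete contractivity.

\section{Regular dilations}\label{rd}

Fix a product system $X$ over $\Zp$. Thus $X(\bz)=A$ acts on each
$X(\bn)$ by the module operations, and for $\bn,\bm\neq\bz$ the
multiplication induces an isomorphism of correspondences
$X(\bn)\otimes X(\bm)\cong X(\bn+\bm)$. By associativity we may treat
these isomorphisms as identifications. Let $\bfe_1,\ldots,\bfe_k$ be
the generators of $\Zp$, and put $E_i=X(\bfe_i)$,
$\bfe(u)=\sum_{i\in u}\bfe_i$ and $\supp\bn=\{i:n_i>0\}$. The
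coordinatewise minimum of $\bn$ and $\bm$ is $\bn\wedge\bm$. We write
$I_{\bn}$ for the identity of $X(\bn)$, with the convention that
$I_{\bz}\otimes S=S$. Given a representation of $A$ on $H$, set
\[
H_{\bz}=H,\qquad H_{\bn}=X(\bn)\otimes H\quad(\bn\neq\bz).
\]

\begin{definition}
A \emph{c.c.\ representation} $(\sigma,\{T^{(i)}\})$ of $X$ on $H$ is a
family of c.c.\ representations $(\sigma,T^{(i)})$ of the $E_i$ such
that, for $i\neq j$,
\begin{equation}\label{commute}
\tilde T^{(i)}(I_{\bfe_i}\otimes\tilde T^{(j)})
=\tilde T^{(j)}(I_{\bfe_j}\otimes\tilde T^{(i)})
\quad\text{on } X(\bfe_i+\bfe_j)\otimes H.
\end{equation}
\end{definition}

For $\bn=\bfe_{i_1}+\cdots+\bfe_{i_r}$, composing the maps
$I\otimes\tilde T^{(i_s)}$ gives a contraction
$\tilde T_{\bn}:H_{\bn}\to H$ with
\[
\tilde T_{\bn}(\xi_1\cdots\xi_r\otimes h)
=T^{(i_1)}(\xi_1)\cdots T^{(i_r)}(\xi_r)h\qquad(\xi_s\in E_{i_s}).
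\]
By (\ref{commute}) it is unchanged when two adjacent indices are
interchanged, so it depends only on $\bn$. With $\tilde T_{\bz}=I_H$ we
have
$\tilde T_{\bn+\bm}=\tilde T_{\bn}(I_{\bn}\otimes\tilde T_{\bm})$.

\begin{definition}[{\cite[Definition 3.2]{S2}}]\label{reg}
A representation $(\rho,\{V^{(i)}\})$ of $X$ on $K\supseteq H$ is a
\emph{regular isometric dilation} of $(\sigma,\{T^{(i)}\})$ if
\begin{enumerate}
\item[(i)] every $(\rho,V^{(i)})$ is isometric;
\item[(ii)] $V^{(i)}(\xi)^*H\subseteq H$ for all $i$ and $\xi\in E_i$;
\item[(iii)] $H$ reduces $\rho$, and $\rho$ restricts to $\sigma$ on $H$;
\item[(iv)] $\ip{\tilde V_{\bn}x}{\tilde V_{\bm}y}
=\ip{\tilde T_{\bn}x}{\tilde T_{\bm}y}$ for $x\in H_{\bn}$ and
$y\in H_{\bm}$, whenever $\bn\wedge\bm=\bz$.
\end{enumerate}
It is \emph{minimal} if the spaces $\tilde V_{\bn}H_{\bn}$,
$\bn\in\Zp$, span a dense subspace of $K$.
\end{definition}

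Now fix a c.c.\ representation $(\sigma,\{T^{(i)}\})$. We work on the
Fock space
\[
\cF=\bigoplus_{\bn\in\Zp}H_{\bn}.
\]
Let $\pi$ be the natural representation of $A$ on $\cF$, and let
$L(\xi)x=\xi\otimes x$ be the creation operators. Define a contraction
$R_i$ on $\cF$ by
\[
R_i|H_{\bn}=I_{\bn-\bfe_i}\otimes\tilde T^{(i)}\quad(n_i>0),\qquad
R_i|H_{\bn}=0\quad(n_i=0).
\]
The $R_i$ commute with $\pi(A)$ and, by (\ref{commute}), with each
other. On $H_{\bn}$ the product $R^{\bp}=\prod_iR_i^{p_i}$ equals
$I_{\bn-\bp}\otimes\tilde T_{\bp}$ if $\bp\leq\bn$, and $0$ otherwise.
Put $R_u=R^{\bfe(u)}$ and
\[
\Delta=\sum_{u\subseteq\{1,\ldots,k\}}(-1)^{|u|}R_u^*R_u .
\]
This bounded selfadjoint operator commutes with $\pi(A)$. It is the
direct sum of its restrictions to the spaces $H_{\bn}$, which are
\begin{equation}\label{Delta}
\Delta_{\bn}=\sum_{u\subseteq\supp\bn}(-1)^{|u|}\,
I_{\bn-\bfe(u)}\otimes\tilde T_{\bfe(u)}^*\tilde T_{\bfe(u)} .
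\end{equation}

Finally, let $P_i$ be the projection onto
$\bigoplus_{n_i=0}H_{\bn}$, let $B_i=I+P_iR_i$, and for $\xi\in E_i$
let $W_i(\xi)=B_iL(\xi)$. That is, for $x\in H_{\bn}$,
\begin{equation}\label{W}
W_i(\xi)x=
\begin{cases}
\xi\otimes x\ \in H_{\bn+\bfe_i} & \text{if } n_i>0,\\
\xi\otimes x+R_i(\xi\otimes x)\ \in H_{\bn+\bfe_i}\oplus H_{\bn}
& \text{if } n_i=0.
\end{cases}
\end{equation}

\begin{lemma}\label{key}
For $\xi,\eta\in E_i$ we have
$W_i(\xi)^*\Delta W_i(\eta)=\pi(\ip{\xi}{\eta})\Delta$.
\end{lemma}

\begin{proof}
In the sum (\ref{Delta}) for $\Delta_{\bn+\bfe_i}$, the terms with
$u\subseteq\supp\bn$ add up to $I_{\bfe_i}\otimes\Delta_{\bn}$. If
$n_i>0$ there are no other terms. If $n_i=0$ the others are
$-(-1)^{|u|}R_i^*R_u^*R_uR_i$, with $u\subseteq\supp\bn$. So, on
$H_{\bn+\bfe_i}$,
\begin{equation}\label{rec}
I_{\bfe_i}\otimes\Delta_{\bn}=
\begin{cases}
\Delta_{\bn+\bfe_i} & \text{if } n_i>0,\\
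\Delta_{\bn+\bfe_i}+R_i^*\Delta_{\bn}R_i & \text{if } n_i=0.
\end{cases}
\end{equation}
Comparing (\ref{rec}) with (\ref{W}) gives, for $x,y\in H_{\bn}$,
\[
\ip{W_i(\xi)x}{\Delta W_i(\eta)y}
=\ip{\xi\otimes x}{\eta\otimes\Delta y}
=\ip{x}{\pi(\ip{\xi}{\eta})\Delta y}.
\]
If $x\in H_{\bn}$ and $y\in H_{\bm}$ with $\bn\neq\bm$, then by
(\ref{W}) the vectors $W_i(\xi)x$ and $W_i(\eta)y$ have no degree in
common, and the first and last expressions both vanish.
\end{proof}

\begin{theorem}[Solel]\label{main}
A c.c.\ representation $(\sigma,\{T^{(i)}\})$ of $X$ admits a regular
isometric dilation if and only if
\begin{equation}\label{BS}
\sum_{u\subseteq v}(-1)^{|u|}\,
I_{\bfe(v)-\bfe(u)}\otimes\tilde T_{\bfe(u)}^*\tilde T_{\bfe(u)}\geq0
\qquad\text{for all } v\subseteq\{1,\ldots,k\}.
\end{equation}
In that case it admits a minimal one.
\end{theorem}

\begin{proof}
The operator in (\ref{BS}) is $\Delta_{\bfe(v)}$.

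\emph{Sufficiency.} For $v=\supp\bn$ we have
$\Delta_{\bn}=I_{\bn-\bfe(v)}\otimes\Delta_{\bfe(v)}$, so (\ref{BS})
gives $\Delta\geq0$. The operator $D=\Delta^{1/2}$ preserves each
$H_{\bn}$, commutes with $\pi(A)$, and is the identity on $H=H_{\bz}$.
Put
\[
K_{\bn}=\overline{DH_{\bn}},\qquad
K=\overline{D\cF}=\bigoplus_{\bn}K_{\bn},\qquad \rho(a)=\pi(a)|K .
\]
Then (iii) holds. By Lemma~\ref{key},
\[
\ip{DW_i(\xi)x}{DW_i(\eta)y}=\ip{Dx}{\rho(\ip{\xi}{\eta})Dy}
\qquad(x,y\in\cF).
\]
Hence the formula
\begin{equation}\label{V}
V^{(i)}(\xi)Dx=DW_i(\xi)x\qquad(\xi\in E_i,\ x\in\cF)
\end{equation}
defines bounded operators on $K$ with
$V^{(i)}(\xi)^*V^{(i)}(\eta)=\rho(\ip{\xi}{\eta})$. Since $D$ and $B_i$
commute with $\pi(A)$, each $V^{(i)}$ is, like $L$, a linear bimodule
map. This is (i).

To see that the $V^{(i)}$ satisfy (\ref{commute}), let $i\neq j$,
$\xi\in E_i$ and $\eta\in E_j$. We have $R_jL(\xi)=L(\xi)R_j$ on every
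$H_{\bn}$: if $n_j>0$ the two operators act at opposite ends of the
tensor product, and if $n_j=0$ both sides vanish. Also $P_j$ commutes
with $L(\xi)$, $R_i$ and $P_i$, which do not change the $j$th
coordinate of the degree. Thus $B_iB_j=B_jB_i$ and
$W_i(\xi)W_j(\eta)=B_iB_jL(\xi\eta)$. By linearity and continuity,
\[
\tilde V^{(i)}(I_{\bfe_i}\otimes\tilde V^{(j)})(\zeta\otimes Dx)
=DB_iB_jL(\zeta)x\qquad(\zeta\in X(\bfe_i+\bfe_j)),
\]
and the right side is symmetric in $i$ and $j$.

The remaining properties are read off from (\ref{W}). Its component of
degree $\bz$ is $P_HW_i(\xi)=T^{(i)}(\xi)P_H$. As $P_HD=P_H$, we get
$P_HV^{(i)}(\xi)=T^{(i)}(\xi)P_H$ on $K$, which implies (ii). Moreover,
for $x\in H_{\bn}$,
\begin{equation}\label{tri}
P_H\tilde V_{\bn}x=\tilde T_{\bn}x,\qquad
\tilde V_{\bn}x\in Dx+\bigoplus_{\bp\leq\bn,\ \bp\neq\bn}K_{\bp}.
\end{equation}
Indeed, it is enough to take $x=\xi_1\cdots\xi_r\otimes h$. The first
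assertion then follows by iteration, and the second by applying
(\ref{W}) to
$\tilde V_{\bn}x=DW_{i_1}(\xi_1)\cdots W_{i_r}(\xi_r)h$.

If $\bn\wedge\bm=\bz$, $x\in H_{\bn}$ and $y\in H_{\bm}$, then by
(\ref{tri}) the vectors $\tilde V_{\bn}x$ and $\tilde V_{\bm}y$ share
only the degree $\bz$, where their components are $\tilde T_{\bn}x$ and
$\tilde T_{\bm}y$. This is (iv). By (\ref{tri}) and induction on
$n_1+\cdots+n_k$, the closed span of the spaces
$\tilde V_{\bp}H_{\bp}$ contains every $K_{\bn}$. So the dilation is
minimal.

\emph{Necessity.} Let $(\rho,\{V^{(i)}\})$ be any regular isometric
dilation, and let $J_{\bn}=\tilde V_{\bn}|H_{\bn}$. For
$\bp=\bn\wedge\bm$ we have
$J_{\bn}=\tilde V_{\bp}(I_{\bp}\otimes J_{\bn-\bp})$, and likewise for
$\bm$. Since $\tilde V_{\bp}$ is an isometry, (iv) gives
$J_{\bn}^*J_{\bm}=I_{\bp}\otimes J_{\bn-\bp}^*J_{\bm-\bp}
=I_{\bp}\otimes\tilde T_{\bn-\bp}^*\tilde T_{\bm-\bp}$. In other words,
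\begin{equation}\label{gram}
\ip{\tilde V_{\bn}x}{\tilde V_{\bm}y}
=\ip{R^{\bn-\bn\wedge\bm}x}{R^{\bm-\bn\wedge\bm}y}
\qquad(x\in H_{\bn},\ y\in H_{\bm}).
\end{equation}
Fix $x\in H_{\bfe(v)}$, and for $u\subseteq v$ put
$y_u=\tilde V_{\bfe(v\setminus u)}R_ux$. By (\ref{gram}),
\[
\ip{y_u}{y_w}=\ip{R_{w\setminus u}R_ux}{R_{u\setminus w}R_wx}
=\|R_{u\cup w}x\|^2 .
\]
When $u\cup w=s$, each element of $s$ lies in $u$ only, in $w$ only, or
in both. Hence
$\sum_{u\cup w=s}(-1)^{|u|+|w|}=(-1-1+1)^{|s|}=(-1)^{|s|}$, and
\[
0\leq\Big\|\sum_{u\subseteq v}(-1)^{|u|}y_u\Big\|^2
=\sum_{s\subseteq v}(-1)^{|s|}\|R_sx\|^2
=\ip{x}{\Delta_{\bfe(v)}x}.\qedhere
\]
\end{proof}

\begin{remark}
We did not assume that $A$ is unital or that $\sigma$ is nondegenerate.
If $\sigma$ is nondegenerate and $AE_i$ spans a dense subspace of $E_i$
for every $i$, then $\pi$ is nondegenerate, and so is $\rho$. Without
such a condition on the $E_i$ one must allow $\rho$ to be degenerate,
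whatever the construction. For example, if $A=\mathbb{C}$ and
$1\cdot\xi=0$ for some $\xi\neq0$ in $E_i$, then $\rho(1)=I$ would
force $V^{(i)}(\xi)=0$, contradicting (i).
\end{remark}

\begin{proposition}[{\cite[Proposition 3.7]{S2}}]\label{unique}
Any two minimal regular isometric dilations of $(\sigma,\{T^{(i)}\})$
are equivalent, by a unitary that fixes $H$.
\end{proposition}

\begin{proof}
Call them $(\rho,\{V^{(i)}\})$ and $(\rho',\{V'^{(i)}\})$. By
(\ref{gram}) and minimality, the map
$\tilde V_{\bn}x\mapsto\tilde V'_{\bn}x$ ($x\in H_{\bn}$) extends to a
unitary. It intertwines the two representations, because
$\rho(a)\tilde V_{\bn}x=\tilde V_{\bn}\pi(a)x$ and
$V^{(i)}(\xi)\tilde V_{\bn}x=\tilde V_{\bn+\bfe_i}(\xi\otimes x)$, and
the same holds for $(\rho',\{V'^{(i)}\})$.
\end{proof}

\begin{definition}
The representation $(\sigma,\{T^{(i)}\})$ is \emph{doubly commuting}
if, for $i\neq j$,
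\begin{equation}\label{eqdc}
\tilde T^{(j)*}\tilde T^{(i)}
=(I_{\bfe_j}\otimes\tilde T^{(i)})(I_{\bfe_i}\otimes\tilde T^{(j)*}).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 3.10]{S2}}]\label{dc}
A doubly commuting c.c.\ representation of $X$ satisfies (\ref{BS}),
and its minimal regular isometric dilation is doubly commuting.
\end{theorem}

\begin{proof}
Since $R_j^*|H_{\bn}=I_{\bn}\otimes\tilde T^{(j)*}$, the operator
$R_j^*$ commutes with every $L(\xi)$. For $i\neq j$ we have
$R_j^*R_i=R_iR_j^*$ on each $H_{\bn}$: if $n_i>0$ this is (\ref{eqdc})
tensored with $I_{\bn-\bfe_i}$, and if $n_i=0$ both sides vanish. Let
$Q_i$ be the projection onto $\bigoplus_{n_i=1}H_{\bn}$, and let
$\cC_i$ be the $C^*$-algebra generated by $I$, $R_i$, $P_i$ and $Q_i$.
It commutes with $\pi(A)$, and by the above and the proof of
Theorem~\ref{main},
\begin{equation}\label{alg}
\cC_j \text{ commutes with } \cC_i \text{ and with } L(E_i)
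\qquad(i\neq j).
\end{equation}
Put $D_i=(I-R_i^*R_i)^{1/2}\in\cC_i$. Then
$\Delta=D_1^2\cdots D_k^2\geq0$, which proves (\ref{BS}), and
$D=D_iD_i'$, where $D_i'=\prod_{j\neq i}D_j$.

By Proposition~\ref{unique} it remains to treat the dilation (\ref{V}).
Let
\[
U_i=(R_i+D_i)Q_i+(I-P_i-Q_i)\in\cC_i .
\]
We claim that, for $\xi\in E_i$,
\begin{equation}\label{claim}
DW_i(\xi)=U_iL(\xi)D,\qquad U_iL(\xi)\ker D\subseteq\ker D .
\end{equation}
As $D$ is diagonal, both assertions can be checked on vectors
$x\in H_{\bn}$. If $n_i>0$, then $W_i(\xi)=U_iL(\xi)=L(\xi)$ on
$H_{\bn}$, and $DL(\xi)x=L(\xi)Dx$ by taking square roots in
(\ref{rec}). Both assertions follow. If $n_i=0$, then $D_i$ is the
identity on $H_{\bn}$, and (\ref{alg}) gives
\[
DW_i(\xi)x=D_i'(D_i+R_i)L(\xi)x=D_i'U_iL(\xi)x=U_iL(\xi)Dx .
\]
Applying $D_i$ to the last equality yields
$DU_iL(\xi)x=D_iU_iL(\xi)Dx$. This proves the claim.

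Identify $E_i\otimes\cF$ with $(I-P_i)\cF$. By (\ref{claim}), $U_i$
agrees with $\tilde V^{(i)}$ on $E_i\otimes K$ and maps
$E_i\otimes K^\perp$ into $K^\perp=\ker D$. It also vanishes on
$P_i\cF$. Therefore $\tilde V^{(i)*}=U_i^*|K$. By (\ref{alg}), if
$i\neq j$ and $C\in\cC_j$, then $I_{\bfe_i}\otimes C$ is the
restriction of $C$ to $E_i\otimes\cF$. So the two sides of
(\ref{eqdc}), written for $V$, are the restrictions of $U_j^*U_i$ and
$U_iU_j^*$ to $E_i\otimes K$. They are equal by (\ref{alg}).
\end{proof}

\section{Examples}\label{ex}

\subsection{The case $k=1$}

Here $X$ is generated by one correspondence $E$, and (\ref{BS}) says
only that $\tilde T$ is a contraction. Let
$D_T=(I-\tilde T^*\tilde T)^{1/2}$, and let
$\mathcal{D}\subseteq E\otimes H$ be the closure of its range. Then
\[
K=H\oplus\mathcal{D}\oplus(E\otimes\mathcal{D})\oplus
(E^{\otimes2}\otimes\mathcal{D})\oplus\cdots,
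\]
and (\ref{V}) becomes
\[
V(\xi)(h,d_1,d_2,\ldots)
=\big(T(\xi)h,\ D_T(\xi\otimes h),\ \xi\otimes d_1,\
\xi\otimes d_2,\ldots\big).
\]
This is the dilation of \cite[Theorem 3.3]{MS}. For $A=E=\mathbb{C}$
it is the isometric form of Sch\"affer's matrix.

\subsection{The case of commuting contractions}

Let $A=E_i=\mathbb{C}$, with the usual multiplication, and let
$(T_1,\ldots,T_k)$ be commuting contractions that satisfy
(\ref{classical}). Write $D_v$ for the square root of the sum in
(\ref{classical}), and write $h\delta_{\bn}$ for the vector $h$ placed
at $\bn$ in $\cF=\ell^2(\Zp,H)$. Then
$K=\bigoplus_{\bn}\overline{D_{\supp\bn}H}\,\delta_{\bn}$ and, for
$v=\supp\bn$,
\[
V_i\big((D_vh)\delta_{\bn}\big)=
\begin{cases}
(D_vh)\delta_{\bn+\bfe_i} & \text{if } i\in v,\\
(D_{v\cup\{i\}}h)\delta_{\bn+\bfe_i}+(D_vT_ih)\delta_{\bn}
& \text{if } i\notin v.
\end{cases}
\]
Lemma~\ref{key} reduces to the identity
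$\|D_vh\|^2=\|D_{v\cup\{i\}}h\|^2+\|D_vT_ih\|^2$ for $i\notin v$, and
Theorem~\ref{main} reduces to Brehmer's theorem for isometric
dilations.

\end{document}
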